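# Difference-in-Differences with Sample Selection: Sharp Bounds without Ignorability or Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rathnayake, Negi, Bartalotti and Zhao (2024) derive sharp difference-in-differences (DiD) bounds on the average treatment effect on the treated (ATT) for always-observed units. They assume that treatment is ignorable for sample selection. We show that this assumption can be removed when trends are parallel within each latent selection group, before treatment as well as after. Under monotone selection, three pre-treatment periods generically identify the shares of the latent groups. Four periods and a third cohort do so without monotonicity. We give necessary and sufficient conditions for identifying the shares and derive the sharp bounds on the ATT. These lie inside the earlier bounds whenever the earlier assumptions also hold. When the latent groups overlap, no finite number of periods point identifies the ATT. However, the bounds shrink as the pre-trends of the groups separate, and we find the exact exponential rate under Gaussian shocks. A counting condition extends the results to staggered adoption.

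## 1 Introduction

When outcomes go missing for reasons related to the outcomes themselves, a DiD comparison of the remaining units mixes the effect of treatment with differences in composition. Rathnayake, Negi, Bartalotti and Zhao (2024, henceforth RNBZ) therefore target $\tau_{OOO}$, the ATT for units that would be observed with or without treatment. Their main results, Theorems 1 and 2, are sharp trimming bounds on this parameter.

Both theorems assume ignorability of treatment in potential selection (IS): given the same treatment, treated and control units would stay in the sample at the same rate. The tighter bounds also assume monotone selection (MS). IS is hard to defend in the settings that call for DiD, because it rules out confounding for attrition while allowing it for the outcome.

With one pre-treatment period, the RNBZ bounds cannot be improved. Many DiD studies have several such periods and maintain parallel trends in all of them. This paper determines what those periods identify. The naïve DiD is biased because latent groups follow different trends. The same differences appear before treatment, when units that later leave are still observed, and they reveal how the groups are mixed.

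The first contribution is to sharpen the RNBZ bounds under their own selection assumptions, extending parallel trends backward for the always-observed only (Theorem 1). Both RNBZ theorems are special cases. The result also gives the complete testable implication of the model.

The second and main contribution is to remove the selection assumptions. We instead require parallel trends within every latent group. Theorem 2 gives necessary and sufficient conditions for identifying the latent shares, and Theorem 3 gives the resulting sharp bounds. Under MS, three pre-treatment periods suffice. Without MS, one needs either four such periods and three cohorts, or three such periods and two cohorts in each treatment arm. None of these counts can be lowered.

The third contribution is to settle how close this strategy comes to point identification (Theorem 4). Under overlap, the identified set always has positive length. With Gaussian shocks, the length due to trimming is $\exp\{-\delta^2/8+O(\log\delta)\}$, where $\delta$ is the Mahalanobis distance between two latent pre-trends.

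Finally, Theorem 5 covers staggered adoption with an arbitrary set of counterfactual selection histories. It bounds any weighted average of cohort, period and latent-group effects whose outcomes are observed both with and without treatment.

The paper belongs to the literature on trimming bounds within principal strata (Horowitz and Manski, 1995; Frangakis and Rubin, 2002; Zhang and Rubin, 2003; Lee, 2009). Besides RNBZ, the closest papers are S. Shin (2024) and Viviens (2026). Both obtain the latent shares from a model linking selection rates across arms, which we do not use. Long and Hudgens (2013) sharpen trimming bounds with baseline covariates. Semenova, Khandamiryan and Korobka (2026) give sharp covariate-adjusted bounds without MS. These last two papers assume unconfounded treatment.

Several ideas used here come from other work.

- Identification from varying mixture weights appears in Henry, Kitamura and Salanié (2014) and, for principal strata across randomized trials, in Jiang, Ding and Geng (2016).
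- Luo, Li, Miao and He (2022) use negative controls to handle confounded strata. Ota, Hoshino and Otsu (2024) use pre-assignment observations under noncompliance.
- M. Shin (2024) assumes type-specific parallel trends and classifies units as the panel lengthens. Our shares are identified in a fixed, short panel.
- Trimming subject to mean constraints is the problem of Dantzig and Wald (1951). Its geometry is that of Koshevoy and Mosler (1997) and of the multivariate Lee bounds of Kurisu, Okamoto and Otsu (2026). Dorn and Guo (2023) use its link to quantile regression in sensitivity analysis.
- The rank condition in Section 5 adapts the classical one for factor models with zero restrictions (Anderson and Rubin, 1956).

Section 2 sets out the model, and Section 3 describes the information in pre-treatment outcomes. Sections 4 and 5 contain the identification results. Section 6 treats estimation, Section 7 gives an example, and Section 8 concludes. Proofs are in Appendix A.

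## 2 Model Framework

There are $K+1$ pre-treatment periods $t=-K,\dots,0$ and one post-treatment period $t=1$. Each unit belongs to an observed cohort $J$, such as a state or a firm, which determines its treatment $D$. There are $n_1\ge1$ treated cohorts and $n_0\ge1$ control cohorts, each with positive probability. Potential outcomes $Y_t^*(d)$ are real valued and integrable, with no other support restriction. Potential selection indicators are $S_t(d)$, and the outcome $Y_t=Y_t^*(D)$ is seen when $S_t=S_t(D)=1$.

**Assumption 1** (No anticipation). *For $t\le0$, neither $S_t(d)$ nor $Y_t^*(d)$ depends on $d$.*

All probabilities are conditional on being observed in every pre-treatment period. If $K=0$ or attrition is permanent, this is the population $\{S_0=1\}$ on which RNBZ define $\tau_{OOO}$. Write

$$Z=(Y_{-1}-Y_0,\dots,Y_{-K}-Y_0)^\top,\qquad \xi=(1,Z^\top)^\top,\qquad \Delta Y(d)=Y_1^*(d)-Y_0,$$

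and let $\Delta Y=S_1\Delta Y(D)$. The data are $O=(J,Y_0,Z,S_1,\Delta Y)$. Units with $S_1=1$ are *stayers* and the others are *leavers*. A *cell* is a value of $(J,S_1)$.

As in RNBZ, the latent group $G$ is OOO, ONO, OON or ONN according as $(S_1(0),S_1(1))$ is $(1,1)$, $(0,1)$, $(1,0)$ or $(0,0)$.

**Table 1: Latent groups that each cell can contain**

| | Control cohort | Treated cohort |
|---|---|---|
| Stayers | OOO, OON | OOO, ONO |
| Leavers | ONO, ONN | OON, ONN |

The latent shares are $\pi_{jg}=\mathbb P[G=g\mid J=j]$, and the target is

$$\tau_{OOO}=\mathbb E[Y_1^*(1)-Y_1^*(0)\mid D=1,\,G=OOO].$$

**Assumption 2** (Parallel trends for OOO). *For $g=OOO$, there are $\mu_g\in\mathbb R^K$ and $\lambda_g\in\mathbb R$ such that, whenever $\pi_{jg}>0$,*

$$\mathbb E[Z\mid J=j,G=g]=\mu_g,\qquad \mathbb E[\Delta Y(0)\mid J=j,G=g]=\lambda_g .$$

**Assumption 2(g)** (Parallel trends for every latent group). *The same holds for every $g$.*

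Assumption 2(g) extends the group-specific parallel trends of RNBZ and S. Shin (2024) to all periods and cohorts. It holds if $Y^*_{it}(0)=\alpha_i+f_t(G_i)+e_{it}$ with $\mathbb E[e_{it}\mid J_i,G_i]=0$, however $(\alpha_i,G_i)$ is related to the cohort. We call $\mu_g$ the *pre-trend* of group $g$.

The next two assumptions are the ones we aim to remove.

**Assumption 3** (MS). *$S_1(1)\ge S_1(0)$ almost surely.*

When Assumption 3 is imposed, OON is deleted from Table 1 and from every statement about all groups.

**Assumption 4** (IS). *(a) $\mathbb P[S_1(0)=1\mid D]$ does not depend on $D$. (b) $\mathbb P[S_1(1)=1\mid D]$ does not depend on $D$.*

The last assumption is needed only for converse results and for inference. Let $W=(\xi^\top,\Delta Y)^\top$ for stayers and $W=\xi$ for leavers.

**Assumption 5** (Overlap). *Every cell has positive probability. Within each cell, the components of $W$ are linearly independent, and $\mathbb P[G=g\mid O]>0$ almost surely for each group that the cell can contain.*

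A *structure* is a distribution of the latent variables that generates the law of $O$ and satisfies the identifying assumptions being imposed. The identified set collects the values of $\tau_{OOO}$ over structures in which OOO is present in both arms. Positivity, overlap and rank conditions refer to the true structure only. They are never imposed on its competitors.

## 3 What do pre-treatment outcomes identify?

An *allocation* is a family of functions $w_g(O)\ge0$ that sum to one, with $w_g=0$ on cells that cannot contain $g$.

**Lemma 1.** *A structure satisfying Assumptions 1 and 2(g), with trends $(\mu_g,\lambda_g)$ and $\mathbb P[G=g\mid O]=w_g$, exists if and only if $w$ is an allocation and, for every $g$,*

$$
\begin{aligned}
\mathbb E[w_g(Z-\mu_g)\mid J=j]&=0&&\text{for every cohort }j,\\
\mathbb E[w_gS_1(\Delta Y-\lambda_g)\mid J=j]&=0&&\text{for every control cohort }j.
\end{aligned}\tag{1}
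$$

*In such a structure,*

$$\tau_{OOO}=\frac{\mathbb E[w_{OOO}\Delta Y\mid D=1]}{\mathbb E[w_{OOO}\mid D=1]}-\lambda_{OOO}.\tag{2}$$

*The same holds under Assumption 2, with (1) required only for $g=OOO$.*

Condition (1) has two consequences. First, it restricts the shares. With $v_g=(1,\mu_g^\top)^\top$,

$$x_{js}:=\mathbb E[\xi\,\mathbf 1\{S_1=s\}\mid J=j]=\sum_{g\text{ in cell }(j,s)}\pi_{jg}v_g.\tag{3}$$

Second, it restricts which stayers can be always-observed, since they must have mean pre-trend $\mu_{OOO}$. Let $\mathbb E_j$ denote expectation among the stayers of cohort $j$. For $p\in(0,1]$, define

$$I_j(p,\mu)=\big\{\mathbb E_j[w\Delta Y]/p:\ 0\le w\le1,\ \mathbb E_j[w]=p,\ \mathbb E_j[wZ]=p\mu\big\}.$$

**Lemma 2** (Constrained trimming). *If $I_j(p,\mu)$ is nonempty, it is the compact interval with endpoints*

$$
\begin{aligned}
L_j(p,\mu)&=\sup_{a,\beta}\Big\{a+\beta^\top\mu-\tfrac1p\,\mathbb E_j(a+\beta^\top Z-\Delta Y)_+\Big\},\\
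U_j(p,\mu)&=\inf_{a,\beta}\Big\{a+\beta^\top\mu+\tfrac1p\,\mathbb E_j(\Delta Y-a-\beta^\top Z)_+\Big\}.
\end{aligned}\tag{4}
$$

Fixing $\beta=0$ gives the trimmed means of Lee (2009). In general, each criterion is that of a quantile regression of $\Delta Y$ on $Z$, up to scale and an affine term. No linear model for the quantiles is assumed.

## 4 Identification of ATT for OOO

### 4.1 Identification with Ignorability

Take one cohort in each arm and let $s_d=\mathbb P[S_1=1\mid D=d]$. RNBZ consider two scenarios:

- **(A)** Assumptions 4(a) and 4(b) are imposed, and $\nu:=s_0+s_1-1>0$.
- **(B)** Assumptions 3 and 4(a) are imposed, and $\nu:=s_0\in(0,s_1]$.

For a variable $V$, let $UB(V)$ be the mean of its top fraction $\nu/s_1$ among treated stayers, minus the mean of its bottom fraction $\nu/s_0$ among control stayers. Atoms are split where needed. Let $LB(V)=-UB(-V)$. The RNBZ bounds are $[LB(\Delta Y),UB(\Delta Y)]$.

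**Theorem 1** (Bounds for $\tau_{OOO}$ with ignorability). *Impose Assumptions 1 and 2 and either scenario.*

*(a) A structure exists if and only if $LB(\beta^\top Z)\le0\le UB(\beta^\top Z)$ for every $\beta\in\mathbb R^K$.*

*(b) In that case, the identified set is*

$$\Big[\ \sup_\beta LB(\Delta Y-\beta^\top Z),\ \ \inf_\beta UB(\Delta Y-\beta^\top Z)\ \Big].$$

*(c) If $\Delta Y$ is continuously distributed among stayers, the upper endpoint is strictly below $UB(\Delta Y)$ unless the two trimmed populations that define $UB(\Delta Y)$ have the same mean of $Z$. The analogous statement holds for the lower endpoint.*

Setting $K=0$ recovers Theorems 1 and 2 of RNBZ. They note that a placebo DiD cannot falsify parallel trends for OOO. Part (a) gives the test that applies under IS: every placebo *interval* must contain zero.

### 4.2 Identification without Ignorability

From here on, Assumption 4 is dropped. Consider first MS with one cohort in each arm, and let $z_{ds}=\mathbb E[Z\mid D=d,S_1=s]$. Control stayers reveal $\mu_{OOO}=z_{01}$, and treated leavers reveal $\mu_{ONN}=z_{10}$. The remaining pre-trend $\mu_{ONO}$ lies on the line through $z_{01}$ and $z_{11}$. It also lies on the line through $z_{10}$ and $z_{00}$.

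Let $p$ be the OOO fraction of treated stayers and $q$ the ONN fraction of control leavers. Equating the two expressions for $\mu_{ONO}$ gives

$$\frac{z_{11}-z_{01}}{1-p}+\frac{z_{10}-z_{00}}{1-q}=z_{10}-z_{01}.\tag{5}$$

The numerators are the placebo DiDs of stayers and of leavers. If they are linearly independent, (5) identifies $p$ and $q$ without comparing attrition rates across arms.

Without MS, every cell is a mixture. View the pre-trends as the vertices of a quadrilateral, in the order OOO, ONO, ONN, OON. By Table 1, its four *sides* carry the mean pre-trends of treated stayers, control leavers, treated leavers and control stayers. Opposite sides belong to the same arm. We say that a side *varies* if its mixing proportion differs between two cohorts of that arm.

**Theorem 2** (Identification of the latent shares). *Impose Assumptions 1 and 2(g), and let all $\pi_{jg}$ be positive. The shares and pre-trends are point identified under each of the following conditions.*

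- **(M)** *Assumption 3 is imposed, and $\mu_{OOO},\mu_{ONO},\mu_{ONN}$ are not collinear.*
- **(N1)** *The four pre-trends are affinely independent, and both sides of at least one arm vary.*
- **(N2)** *No three of the four pre-trends are collinear, and all four sides vary.*

*Conversely, let Assumption 5 hold. If Assumption 3 is imposed and (M) fails, or if it is not imposed and both (N1) and (N2) fail, then the shares are not identified, even locally.*

**Corollary 1** (Minimal designs). *The shares are identified for Lebesgue-almost every $(\pi,\mu)$ in the designs of Table 2. In every other design, they are not identified at any structure that satisfies Assumption 5.*

**Table 2: Designs that identify the shares without IS**

| Pre-treatment periods, $K+1$ | With MS | Without MS |
|---|---|---|
| 1 or 2 | none | none |
| 3 | all | $n_0\ge2$ and $n_1\ge2$ |
| 4 or more | all | $n_0+n_1\ge3$ |

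Let $p_j$ be the OOO fraction of the stayers in cohort $j$. There is an explicit solution when (N1) holds with two control cohorts and both control sides vary. For a treated cohort $j$, find the unique weights with

$$\mathbb E_j[\xi]=\sum_{k\text{ control}}\ \sum_{s=0,1}\alpha_{ks}\,\mathbb E[\xi\mid J=k,S_1=s].\tag{6}$$

Then

$$p_j=\sum_k\alpha_{k1},\qquad p_j\mu_{OOO}=\sum_k\alpha_{k1}\mathbb E_k[Z],\qquad p_j\lambda_{OOO}=\sum_k\alpha_{k1}\mathbb E_k[\Delta Y].\tag{7}$$

In words, one matches the pre-trend of treated stayers with a combination of control stayers and control leavers. The total weight on stayers is the always-observed fraction.

Write $L_j$ and $U_j$ for (4) evaluated at $(p_j,\mu_{OOO})$, and let $\omega_j=\mathbb P[J=j\mid D=1,G=OOO]$. Theorem 2 identifies all of these.

**Theorem 3** (Bounds for $\tau_{OOO}$ without ignorability). *Impose Assumptions 1 and 2(g), let all $\pi_{jg}$ be positive, and let (M), (N1) or (N2) hold. If Assumption 3 is imposed or the side of the control stayers varies, then $\lambda_{OOO}$ is identified; set $\lambda^-=\lambda^+=\lambda_{OOO}$. Otherwise, set $\lambda^-=\max_kL_k$ and $\lambda^+=\min_kU_k$, over control cohorts $k$. The identified set is*

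$$\Big[\ \sum_{j\text{ treated}}\omega_jL_j-\lambda^+,\ \ \sum_{j\text{ treated}}\omega_jU_j-\lambda^-\ \Big].\tag{8}$$

*If scenario (A) or (B) is also true, then (8) lies inside the interval of Theorem 1 for the pooled arms, and hence inside the RNBZ bounds.*

Under these conditions, therefore, IS has no identifying power left. Imposing it when it is true does not change (8).

### 4.3 Identification when the Shares Are Not Point Identified

Lemma 1 characterizes the identified set in every design. The next result draws out what remains when the conditions of Theorem 2 fail.

**Proposition 1.** *Impose Assumptions 1 and 2(g), and let every cell have positive probability.*

*(a) Impose Assumption 3, with one cohort in each arm, indexed by $d$. Let $\bar p$ be the largest fraction of treated stayers that can have mean pre-trend $z_{01}$. Let $\bar q$ be the largest fraction of control leavers that can have mean pre-trend $z_{10}$. Let $\mathcal P$ contain the $p\in(0,\bar p]$ for which some $q\in[0,\bar q]$ and $\mu\in\mathbb R^K$ satisfy*

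$$z_{11}=pz_{01}+(1-p)\mu,\qquad z_{00}=qz_{10}+(1-q)\mu .$$

*The identified set is $\bigcup_{p\in\mathcal P}I_1(p,z_{01})-\mathbb E_0[\Delta Y]$. These intervals are nested and grow as $p$ falls.*

*(b) Without Assumption 3, suppose that $n_0=n_1=1$ and that $(Z,\Delta Y)$ has full support among treated stayers. Then the identified set is $\mathbb R$, for every $K$.*

*(c) Without Assumption 3, suppose that in each arm the mean pre-trends of stayers either differ across cohorts or are not collinear with the mean pre-trends of leavers in the other arm. Then the identified set is bounded.*

The condition in (c) holds generically with $K\ge1$ and two cohorts in each arm, or with $K\ge2$ and three cohorts. For outcomes with full support, three cohorts is thus the exact threshold for informative bounds when selection is unrestricted.

### 4.4 Width of the Bounds

When $\lambda_{OOO}$ is identified, the length of (8) is $\sum_j\omega_j(U_j-L_j)$. Fix a treated cohort with $p=p_j\in(0,1)$, and define

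$$\Sigma=\mathbb E_j[(Z-\mu_G)(Z-\mu_G)^\top],\qquad b=\mu_{OOO}-\mu_{ONO},$$

$$\delta^2=b^\top\Sigma^{-1}b,\qquad \zeta=b^\top\Sigma^{-1}(Z-\mu_G)/\delta .$$

Here $\delta$ measures the separation between the two kinds of treated stayers, and $\zeta$ is the standardized noise in that direction.

**Theorem 4** (Width). *Impose Assumptions 1 and 2(g). In (b)–(d), let $\Sigma$ be finite and nonsingular and let $\delta>0$.*

*(a) Under Assumption 5, $L_j<U_j$, and $\tau_{OOO}$ is not point identified.*

*(b) $U_j-L_j\le 4\,\mathrm{sd}_j(\Delta Y)/(p\delta)$.*

*(c) If $\mathbb E_j[e^{u\zeta}\mid G]\le e^{u^2/2}$ and $\mathbb E_j[e^{u(\Delta Y-\mathbb E_j\Delta Y)}]\le e^{\sigma^2u^2/2}$ for all real $u$, with $\sigma>0$, then*

$$U_j-L_j\le\frac{\sigma}{p}\Big(\delta+\frac8\delta\Big)e^{-\delta^2/8}.$$

*(d) Suppose that $Z\mid G\sim N(\mu_G,\Sigma)$ among these stayers, and that the mean absolute deviation of $\Delta Y$ about its median given $Z$ is almost surely at least $\kappa$. Then*

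$$U_j-L_j\ge\frac{4\kappa\min\{p,1-p\}}{p}\,\Phi(-\delta/2).$$

For fixed $p$, $\sigma$ and $\kappa>0$, parts (c) and (d) give $\log(U_j-L_j)=-\delta^2/8+O(\log\delta)$ as $\delta\to\infty$. The proof of (d) leaves the whole law of $Z$ given $G$ unchanged. Knowing that law, rather than only its mean, would therefore not improve the exponent.

For example, let $Y^*_{it}(0)=\alpha_i+f_t(G_i)+e_{it}$ with i.i.d. shocks of unit variance, independent of $(J_i,G_i)$. Then $\delta^2$ is the sum of squared deviations of $f_t(OOO)-f_t(ONO)$ from its pre-treatment average. A linear gap with slope $c$ gives $\delta^2=c^2K(K+1)(K+2)/12$.

## 5 Identification under Staggered Adoption

Let there be $T$ post-baseline periods. Cohort $j$ adopts treatment at $\gamma_j\in\{1,\dots,T,\infty\}$, and some cohort $j_\infty$ never adopts. Assumption 1 now says that outcomes and selection before adoption equal their never-treated values.

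The latent group lists a unit's selection history under each adoption date in the design. It lies in a known set $\mathcal G$ with $m$ elements. The choice of $\mathcal G$ encodes restrictions such as monotonicity or permanent attrition. A cell is a cohort together with an observed history. In Assumption 2(g), $\lambda_g$ is now the mean of the vector $(Y_t^*(\infty)-Y_0)_{t=1}^T$. In Assumption 5, $W$ stacks $\xi$ and the post-baseline changes $Y_t-Y_0$ observed in the cell.

Let $\Pi$ have one row for each group and one column for each cell. Its entry is $\pi_{jg}$ if the cell belongs to cohort $j$ and contains $g$, and zero otherwise. Let $\Pi_{-g}$ omit row $g$ and every cell that contains $g$. For $H\subseteq\mathcal G$, let $k_j(H)$ be the number of distinct histories that the groups in $H$ display in cohort $j$.

For each triple $(j,g,t)$ such that $g$ is observed at $t$ in both $j$ and $j_\infty$, define

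$$\varphi_{jgt}=\Big(\frac{\mathbf 1\{J=j\}}{\mathbb P[J=j,G=g]}-\frac{\mathbf 1\{J=j_\infty\}}{\mathbb P[J=j_\infty,G=g]}\Big)S_t\,(Y_t-Y_0).$$

If $t\ge\gamma_j$, then $\mathbb E[\mathbf 1\{G=g\}\varphi_{jgt}]$ is the ATT of group $g$ in cohort $j$ at time $t$, denoted $\tau_{jgt}$. If $t<\gamma_j$, it is a placebo contrast and equals zero.

**Theorem 5** (Staggered adoption). *Impose Assumptions 1 and 2(g). Let all shares be positive, and let the $m$ pre-trends be affinely independent.*

*(a) The shares are identified if $\operatorname{rank}\Pi_{-g}=m-1$ for every $g$. Under Assumption 5, this condition is also necessary.*

*(b) The rank condition holds for almost every $\pi$ if*

$$\sum_j\big(k_j(H)-1\big)\ge|H|-1\quad\text{for every nonempty }H\subseteq\mathcal G,\tag{9}$$

*and it holds for no $\pi$ otherwise.*

*(c) Under the rank condition, the identified set for $\sum_{t\ge\gamma_j}c_{jgt}\tau_{jgt}$, with known or identified weights, is a compact interval with upper endpoint*

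$$\inf\Big\{\mathbb E\Big[\max_g\Big(a_{Jg}+\sum_{j,t}c_{jgt}\varphi_{jgt}\Big)\Big]-\mathbb E[a_{JG}]\Big\}.$$

*The maximum is over the groups that the unit's cell can contain. The infimum is over all real $a_{jg}$ and all placebo coefficients $c_{jgt}$ with $t<\gamma_j$. The lower endpoint replaces $\inf$ and $\max$ by $\sup$ and $\min$.*

Two cases illustrate (9).

*Single-index selection.* Suppose that $S_t(\gamma)=\mathbf 1\{V\le\rho_{t\gamma}\}$ for a scalar $V$ whose distribution may differ freely across cohorts. Order the groups in $H$ by $V$. Each step changes the history of some cohort, and no history returns to an earlier value. Hence (9) holds in every such design, even with one cohort per adoption date.

*Unrestricted selection.* Suppose that there is one adoption date and that all pairs of $M\ge2$ untreated and $M$ treated histories are possible. Then (9) reads $n_0(a-1)+n_1(b-1)\ge ab-1$ for $1\le a,b\le M$. Both sides are affine in each variable, so it suffices to check the corners. The condition is $n_0+n_1\ge M+1$. An event study with adoption at $t=1$ and permanent attrition has $M=T+1$, so the minimum number of cohorts is $T+2$.

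## 6 Estimation and Inference

In the two leading designs, estimate $(p_j,\mu_{OOO},\lambda_{OOO},\omega_j)$ from cell means, solving (5) or (6) by least squares. Equation (5) is linear in $1/(1-p)$ and $1/(1-q)$. Both systems have full column rank, so these estimators are smooth functions of sample means. Then replace $\mathbb E_j$ in (4) by a sample average, which makes each endpoint a linear program.

**Proposition 2.** *Let the conditions of Theorem 3 hold with $\lambda_{OOO}$ identified, together with Assumption 5. Let the data be $N$ i.i.d. draws with finite second moments. Suppose that the first-step estimators are asymptotically linear, and that $\Delta Y$ given $Z$ has full support among the stayers of each treated cohort. Then the estimated endpoints of (8) are asymptotically linear, and hence jointly asymptotically normal at rate $\sqrt N$.*

This result is pointwise. It does not cover sequences along which the pre-trends approach collinearity, where the shares are weakly identified.

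## 7 Numerical Illustration

Let $K=2$, with one cohort in each arm and monotone selection. The treated shares of (OOO, ONO, ONN) are $(0.4,0.4,0.2)$. Given $G$, the variables $Z_1$, $Z_2$ and $\Delta Y(0)$ are independent of each other and of $J$. The first two are Bernoulli, with

$$\mu_{OOO}=(0.05,\,0.5),\qquad\mu_{ONO}=(0.95,\,0.5),\qquad\mu_{ONN}=(0.5,\,0.9).$$

The change $\Delta Y(0)$ is uniform on $[-1,1]$ for OOO and on $[-5,-3]$ for the other groups. The treatment effect is $1$ for everyone.

**Table 3: Exact population values when $\tau_{OOO}=1$**

| Control shares | IS | Naïve DiD | RNBZ, Theorem 2 | Theorem 3 |
|---|---|---|---|---|
| $(0.4,0.4,0.2)$ | holds | $-1$ | $[-3,\,1]$ | $[48/95,\,1]$ |
| $(0.8,0.1,0.1)$ | fails | $-1$ | $\{-1\}$ | $[48/95,\,1]$ |

In both rows, (5) gives $p=1/2$. To match $\mu_{OOO}$, one must keep 95% of the treated stayers with $Z_1=0$ and 5% of those with $Z_1=1$. Trimming on $\Delta Y$ within these two sets satisfies the constraint on $Z_2$ by independence. The lower bound is therefore

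$$0.05(-3)+0.9\cdot\tfrac{18}{19}+0.05\big(-4+\tfrac1{19}\big)=\tfrac{48}{95}.$$

In the first row, the new bounds determine the sign of the effect and exclude the naïve DiD, which the RNBZ bounds always contain. In the second row, the two arms have equal attrition rates, so imposing IS collapses the RNBZ bounds to a point with the wrong sign.

## 8 Conclusion

If trends are parallel within latent selection groups, a short pre-treatment panel can replace ignorability of selection. With a third cohort, it can replace monotonicity as well. For one post-treatment period, we have found exactly when the latent shares are identified under overlap, and we have derived the sharp bounds and their rate of contraction.

The approach has three limits. It needs latent pre-trends that differ, and it learns nothing about the shares if they all coincide. The identification of shares without monotonicity assumes that all four groups are present. Finally, the criterion for general staggered designs requires at least as many pre-treatment periods as latent groups. We have not settled the shorter panels in that setting.

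## Appendix A: Proofs of Results

Primes denote objects that belong to a competing structure.

### A.1 Two Auxiliary Lemmas

**Lemma A.1.** *(i) For integrable vectors $F_g(O)$, the set $\{\mathbb E\sum_gw_gF_g:\ w\text{ an allocation}\}$ is compact and convex. Its support function is $u\mapsto\mathbb E\max_gu^\top F_g$, where the maximum is over the groups that the cell can contain. Likewise, $\{\mathbb E[wF]:0\le w\le1\}$ is compact and convex, with support function $\mathbb E(u^\top F)_+$.*

*(ii) Let $C\subset\mathbb R^k\times\mathbb R$ be compact and convex with support function $h$, and suppose that its slice at $x$ is nonempty. Then*

$$\max\{y:(x,y)\in C\}=\inf_\theta\{\theta^\top x+h(-\theta,1)\}.$$

*Proof.* (i) Allocations form a convex, weak-star compact subset of a product of $L^\infty$ spaces. The expectation is linear and weak-star continuous. Pointwise maximization gives the support function.

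(ii) The left side equals $\max_{(\tilde x,y)\in C}\inf_\theta\{y+\theta^\top(x-\tilde x)\}$. For a continuous function that is affine in each argument, on two convex sets of which one is compact, the maximum and infimum can be interchanged (Sion, 1958). ∎

**Lemma A.2.** *Let Assumption 5 hold, and let $w$ be the true allocation. Fix a cell, and let $\eta_g$ be sufficiently small vectors, indexed by its groups, with $\sum_g\eta_g=0$. Then some allocation on the cell satisfies*

$$\mathbb E[w_g'W\mid\text{cell}]=\mathbb E[w_gW\mid\text{cell}]+\eta_g\quad\text{for all }g.$$

*Proof.* Put $\rho=\min_gw_g/\|W\|>0$ and $\Gamma=\mathbb E[\rho WW^\top\mid\text{cell}]$. This matrix is finite and positive definite. Let $w_g'=w_g+\rho W^\top\Gamma^{-1}\eta_g$. These functions sum to one and have the required moments. They are nonnegative when $\|\Gamma^{-1}\eta_g\|\le1$ for all $g$. ∎

### A.2 Proofs of Lemmas 1 and 2

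In Lemma 1, the necessity of (1) and formula (2) follow by iterated expectations. Here we use that $S_1$ is constant given $(J,G)$.

For sufficiency, draw $G$ given $O$ with probabilities $w_g$. This defines potential selection indicators that agree with $S_1$. Set $\Delta Y(D)=\Delta Y$ for stayers, and set every other $\Delta Y(d)$ equal to $\lambda_G$. For groups on which parallel trends is not imposed, take $\lambda_g=0$. The law of $O$ is reproduced. Parallel trends holds by (1) for observed untreated outcomes, and by construction for unobserved ones.

For Lemma 2, apply Lemma A.1 to $C=\{\mathbb E_j[w(\xi,\Delta Y)]:0\le w\le1\}$ at $x=p(1,\mu)$, and divide by $p$. The slice is compact and convex. Replacing $\Delta Y$ by $-\Delta Y$ gives the lower endpoint. ∎

### A.3 Proof of Theorem 1

Define the compact convex sets

$$C_d=\Big\{\frac{s_d}{\nu}\,\mathbb E_d[w(Z,\Delta Y)]:\ 0\le w\le1,\ \mathbb E_d[w]=\frac\nu{s_d}\Big\},\qquad C=C_1-C_0 .$$

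We claim that the identified set is $\{y:(0,y)\in C\}$.

In any structure, the OOO share of each arm is at least $\nu$. In scenario (A) this is the Fréchet inequality, and in scenario (B) it holds with equality. Multiplying $w_{OOO}$ by a constant in $(0,1]$ within each arm reduces the share to $\nu$ without changing any weighted mean. Hence $(0,\tau_{OOO})\in C$.

Conversely, let $(0,y)\in C$, and use the two corresponding weights as $w_{OOO}$. Assign the remaining stayers as Table 1 requires.

- In scenario (A), assign treated leavers to OON and control leavers to ONO. Then $\mathbb P[S_1(0)=1\mid D=1]=\nu+1-s_1=s_0$ and $\mathbb P[S_1(1)=1\mid D=0]=\nu+1-s_0=s_1$.
- In scenario (B), all control stayers are OOO. Assign all leavers to ONN. Then MS holds and $\mathbb P[S_1(0)=1\mid D=1]=\nu=s_0$.

Lemma 1 now gives a structure with $\tau_{OOO}=y$, which proves the claim.

The support function of $C$ in direction $(\beta,c)$ is $UB(\beta^\top Z+c\Delta Y)$. The slice at zero is nonempty exactly when zero lies in the projection of $C$ on its first $K$ coordinates. This means that $UB(\beta^\top Z)\ge0$ for all $\beta$, which is (a). Lemma A.1(ii) gives (b).

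If $\Delta Y$ is continuous, the tail indicators are the only weights that attain $UB(\Delta Y)$. That value therefore lies in the slice only if the two indicators give the same mean of $Z$. This proves (c). ∎

### A.4 Proofs of Theorem 2 and Corollary 1

**Sufficiency.** Let $(\pi',v')$ be any solution of (3) in which each $v_g'$ has first coordinate one. Under each condition, the two true vectors on any side are linearly independent. So if $v'=v$, then $\pi'=\pi$. It remains to show that $v'=v$.

Under (M), the two unmixed sides give $v'_{OOO}=v_{OOO}$ and $v'_{ONN}=v_{ONN}$. For a treated cohort, $x_{j1}$ lies in $\operatorname{span}(v_{OOO},v'_{ONO})$ and is not a multiple of $v_{OOO}$. Hence

$$v'_{ONO}\in\operatorname{span}(v_{OOO},x_{j1})=\operatorname{span}(v_{OOO},v_{ONO}).$$

Control leavers similarly give $v'_{ONO}\in\operatorname{span}(v_{ONN},v_{ONO})$. These two planes meet in the multiples of $v_{ONO}$, so $v'_{ONO}=v_{ONO}$.

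For the other conditions, note that the vectors $x_{js}$ of a varying side with vertices $g,h$ span a plane. Therefore

$$\operatorname{span}(v_g',v_h')=\operatorname{span}(v_g,v_h).\tag{10}$$

Under (N2), each $v_g'$ lies in two such planes, which meet in the multiples of $v_g$. Hence $v'=v$.

Under (N1), (10) holds for two opposite sides, whose planes meet only at zero. Each cell of the other arm contains one group from each plane. The decomposition of $x_{js}$ along the two planes is unique, so $\pi'_{jg}v'_g=\pi_{jg}v_g$ for all four groups in that arm. Since $\pi_{jg}>0$, we get $v'=v$.

The same uniqueness proves (7). It gives $\sum_k\alpha_{k1}\mathbb E_k[\xi]=p_jv_{OOO}$. Hence $\sum_k\alpha_{k1}p_k=p_j$ and $\sum_k\alpha_{k1}(1-p_k)=0$. The last formula in (7) then follows from

$$\mathbb E_k[\Delta Y]=p_k\lambda_{OOO}+(1-p_k)\lambda_{OON}\quad\text{for control cohorts }k.\tag{11}$$

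**Necessity.** We first construct pre-trends and mixing proportions, arbitrarily close to the true ones, that preserve every cell mean of $Z$ and change some proportion. On each side, the new proportions will be a common affine function of the old ones, close to the identity. This property holds when a side does not vary. It also holds when the two distinct endpoints of a side move slightly along their line.

*Case 1: three pre-trends are collinear.* This includes the failure of (M). The three groups form a path $f,g,h$ along the sides. If $\mu_g$ equals $\mu_f$ or $\mu_h$, add a small constant to all proportions on that side. Otherwise, put $\mu_g'=\mu_f+(1+\varepsilon)(\mu_g-\mu_f)$. This moves $\mu_g$ along both of its sides. It divides the proportion of $g$ on side $fg$ by $1+\varepsilon$.

*Case 2: no three are collinear, but the four are coplanar.* Since (N2) fails, some side $gh$ does not vary, so all its cells have the same mean $z$. Write the cycle as $f,g,h,o$. Move $\mu_g$ slightly along the line $fg$. Let $\mu_h'$ be the point where the line through $\mu_g'$ and $z$ meets the line $ho$.

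The lines $gh$ and $ho$ cross, and all points lie in one plane. Hence $\mu_h'$ exists and is close to $\mu_h$. Every cell mean stays strictly inside its new side, and the proportions on side $fg$ change.

*Case 3: the four are affinely independent.* Since (N1) fails, each arm has a side that does not vary. These two sides share a vertex $g$. Let $o$ be the opposite vertex, and put $\mu_g'=(1-\varepsilon)\mu_g+\varepsilon\mu_o$. For each neighbor $f$ of $g$, let $r$ be the proportion of $g$ on side $gf$, and set

$$r'=\frac r{1-\varepsilon},\qquad \mu_f'=\frac{(1-r)\mu_f-(r'-r)\mu_o}{1-r'}.$$

Since $r'-r=r'\varepsilon$, we have $r'\mu_g'+(1-r')\mu_f'=r\mu_g+(1-r)\mu_f$. Also, $\mu_f'$ lies on the line $fo$. So all cell means can be preserved, and $r'\ne r$.

These cases are exhaustive. It remains to realize the new values by a structure.

Without MS, the right side of (11) is affine in $p_k$, and hence in $p_k'$. So (11) continues to hold with common values $\lambda'_{OOO},\lambda'_{OON}$ close to the true ones. With MS, control stayers are unaffected.

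Now apply Lemma A.2 in each mixed cell. Set the mean of $w_g'\xi$ equal to the new proportion of $g$ times $v_g'$. For control stayers, set the mean of $w_g'\Delta Y$ equal to that proportion times $\lambda_g'$. For treated stayers, leave it unchanged. The required changes are small and sum to zero within each cell. The resulting allocation satisfies (1), so Lemma 1 gives a structure with different shares.

**Corollary 1.** Condition (M) requires $K\ge2$. Condition (N1) requires $K\ge3$ and two cohorts in some arm. Condition (N2) requires $K\ge2$ and two cohorts in each arm. When these requirements are met, each condition fails only within the zero set of a nonzero polynomial in $(\pi,\mu)$. ∎

### A.5 Proof of Theorem 3

By Theorem 2, all structures have the same $p_j$, $\omega_j$ and pre-trends. By Lemma 2, the OOO mean of $\Delta Y$ in cohort $j$ lies in $[L_j,U_j]$.

Under MS, $\lambda_{OOO}$ is the mean change of control stayers. If the side of control stayers varies, (11) has a unique solution. In the remaining case, $\lambda_{OOO}$ lies in every control interval $[L_k,U_k]$. Together with (2), this shows that (8) contains the identified set.

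For sharpness, keep the true allocation among leavers. In each treated cohort, choose any point of $[L_j,U_j]$ and a weight that attains it. This weight has the true value of $\mathbb E_j[w_{OOO}\xi]$. Its complement therefore has the true value of $\mathbb E_j[w_{ONO}\xi]$.

If MS is imposed or the side of control stayers varies, keep the true allocation among control stayers. Otherwise, $p_k=r$ and $\mathbb E_k[\Delta Y]=y$ are common to all control cohorts. For any $\lambda\in[\lambda^-,\lambda^+]$, choose a weight that attains $\lambda$ in each control cohort. The implied OON trend is $(y-r\lambda)/(1-r)$ in all of them. Thus (1) holds in both cases, and every point of (8) is attained.

Finally, every structure has the true shares, so it satisfies IS if the true structure does. Assumption 2(g) implies Assumption 2 for the pooled arms. Theorem 1 then gives the containment. ∎

### A.6 Proof of Proposition 1

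(a) The unmixed cells force $\mu_{OOO}=z_{01}$, $\mu_{ONN}=z_{10}$ and $\lambda_{OOO}=\mathbb E_0[\Delta Y]$. The maxima $\bar p$ and $\bar q$ are attained by Lemma A.1(i). Scaling a weight down preserves its weighted means. This shows that all smaller fractions are feasible and that the intervals are nested. The only remaining requirement in (1) is that ONO has the same pre-trend $\mu$ in both arms, which is the displayed system. Lemmas 1 and 2 complete the proof.

(b) Among treated stayers, consider the set of weighted means $\mathbb E_1[w(Z,\Delta Y)]/\mathbb E_1[w]$, with $0\le w\le1$ and $\mathbb E_1[w]>0$. It is convex, because two weights can be scaled to the same mass and then averaged. It is dense, because $w$ can be the indicator of any ball. A dense convex subset of $\mathbb R^{K+1}$ is the whole space.

So for any $y$, we can choose $w_{OOO}$ with weighted mean $(z_{01},y)$ and assign the other treated stayers to ONO. Assign all control stayers to OOO, treated leavers to OON, and control leavers to ONN. Each group other than OOO appears in at most one cohort, so (1) holds. The ATT is $y-\mathbb E_0[\Delta Y]$, which is arbitrary.

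(c) Suppose that the OOO share of the treated arm tends to zero along a sequence of structures. By integrability, $\mathbb E_j[w_{OOO}Z]\to0$, so $\mu'_{ONO}\to\mathbb E_j[Z]$ for every treated $j$. These means are therefore equal.

In each structure, $\mu'_{ONO}$ is collinear with the means of the control leavers. Collinearity is preserved in the limit, which contradicts the hypothesis. The same argument applies to the control arm, with OON and treated leavers.

Hence the OOO share is at least some $c>0$ in both arms of every structure. It follows that $|\tau_{OOO}|\le c^{-1}\sum_d\mathbb E[\,|\Delta Y|\mid D=d]$. ∎

### A.7 Proof of Theorem 4

(a) Apply Lemma A.2 to the stayers of cohort $j$, perturbing only the $\Delta Y$ coordinate. This preserves (1) and changes (2).

For (b) and (c), let $A=\mathbf 1\{G=OOO\}$, $B=2A-1$ and $R=\Delta Y-\mathbb E_j[\Delta Y]$. Define the affine function

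$$\ell(Z)=b^\top\Sigma^{-1}\Big(Z-\frac{\mu_{OOO}+\mu_{ONO}}2\Big)\Big/\delta,\qquad\text{so that}\qquad B\ell=\frac\delta2+B\zeta .$$

Any weight $w$ in the definition of $I_j(p,\mu_{OOO})$ satisfies $\mathbb E_j[(A-w)\xi]=0$. Since $A-w=B|A-w|$, it follows that $\mathbb E_j[\,|A-w|B\ell\,]=0$. For every $c>0$, therefore,

$$
\begin{aligned}
\big|\mathbb E_j[(w-A)\Delta Y]\big|&=\big|\mathbb E_j[(w-A)R]\big|\le\mathbb E_j\big[\,|A-w|(|R|-cB\ell)\big]\\
&\le\mathbb E_j\big(|R|-cB\zeta-c\delta/2\big)_+=:\Psi(c).
\end{aligned}
$$

Thus $U_j-L_j\le2\Psi(c)/p$.

(b) Let $s=\mathrm{sd}_j(\Delta Y)$, which we may take to be positive and finite. We use $(x-a)_+\le x^2/(4a)$ for $a>0$, together with $\mathbb E_j[\zeta^2]=1$. These give $\Psi(c)\le(s+c)^2/(2c\delta)$. Taking $c=s$ gives $\Psi(s)\le2s/\delta$.

(c) For $a>0$, the inequality $(1-x)_+\le e^{-x}$ gives

$$\Psi(c)\le\mathbb E_j(|R|-a)_++a\,\mathbb E_j\exp\{-(c/a)(B\zeta+\delta/2)\}.$$

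Take $a=\sigma\delta/2$ and $c=a\delta/2$. The second term is at most $ae^{\delta^2/8-\delta^2/4}=ae^{-\delta^2/8}$. Since $\mathbb P_j[|R|>x]\le2e^{-x^2/(2\sigma^2)}$, the first term is at most

$$\frac{2\sigma^2}{a}e^{-a^2/(2\sigma^2)}=\frac{4\sigma}{\delta}e^{-\delta^2/8}.$$

Adding the two terms and multiplying by $2/p$ proves (c).

(d) Let $\psi=\mathbb E_j[A\mid Z]$, and let $M(Z)$ be a conditional median of $\Delta Y$. Let $\chi$ be the sign of $\Delta Y-M(Z)$. On ties, choose its value in $[-1,1]$ so that $\mathbb E_j[\chi\mid Z]=0$.

The weights $w^\pm=\psi\pm\min\{\psi,1-\psi\}\chi$ lie in $[0,1]$ and satisfy $\mathbb E_j[w^\pm\mid Z]=\psi$. Both are therefore feasible, and

$$U_j-L_j\ge\frac2p\,\mathbb E_j\big[\min\{\psi,1-\psi\}\,|\Delta Y-M(Z)|\big]\ge\frac{2\kappa}p\,\mathbb E_j\min\{\psi,1-\psi\}.$$

Let $f$ and $\tilde f$ be the two normal densities of $Z$. The last expectation equals

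$$\int\min\{pf,(1-p)\tilde f\}\ge\min\{p,1-p\}\int\min\{f,\tilde f\}=2\min\{p,1-p\}\,\Phi(-\delta/2).\qquad∎$$

### A.8 Proof of Theorem 5

(a) The analogue of (3) is $X=V\Pi$, where $X$ is observed and $V$ has the $m$ linearly independent columns $v_g$.

Suppose that the rank condition holds. If $c^\top\Pi=0$, then the cells that do not contain $g$ give $c_h=0$ for all $h\ne g$, and hence $c=0$. So $\Pi$ has rank $m$, and $X$ has the same row space as $\Pi$.

Any competing factorization $X=V'\Pi'$ has only $m$ rows in $\Pi'$. These rows must span the same space, so $\Pi'=C\Pi$ for some matrix $C$. Row $g$ of $\Pi'$ vanishes on the cells that do not contain $g$. The rank condition then forces $C_{gh}=0$ for $h\ne g$.

The column sums of $\Pi$ and $\Pi'$ are the observed probabilities of the cells within their cohorts. Thus $\mathbf 1^\top C\Pi=\mathbf 1^\top\Pi$, which gives $C=I$.

Now suppose that the rank condition fails at $g$. Then there is $c\ne0$, with $c_g=0$, such that $c^\top\Pi$ vanishes on every cell that does not contain $g$. Write $u_h=(1,\mu_h,\lambda_h)$. For $h\ne g$, put

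$$\pi'_{jh}=(1-\varepsilon c_h)\pi_{jh},\qquad u_h'=\frac{u_h-\varepsilon c_hu_g}{1-\varepsilon c_h}.$$

Put $u'_g=u_g$ and $\pi'_{jg}=\pi_{jg}+\varepsilon\sum_hc_h\pi_{jh}$, where the sum is over the groups that share a cell with $g$ in cohort $j$.

In every cell, $\sum_h\pi'_{jh}u'_h=\sum_h\pi_{jh}u_h$, while $\pi'\ne\pi$. For small $\varepsilon$, Lemma A.2 gives an allocation with these shares and these means of the observed untreated changes. Setting each unobserved $Y_t^*(\infty)$ equal to $Y_0+\lambda'_{Gt}$ completes a competing structure, as in Lemma 1.

(b) Rescaling the shares of one cohort rescales columns of $\Pi$. We may therefore treat the $\pi_{jg}$ as free positive variables. Each appears once in $\Pi$, so distinct terms in a determinant cannot cancel. It follows that some minor of order $m-1$ of $\Pi_{-g}$ is a nonzero polynomial exactly when its rows can be matched to distinct columns in which they have nonzero entries.

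By Hall's (1935) theorem, such a matching exists exactly when every set $H_0$ of rows has nonzero entries in at least $|H_0|$ columns. With $H=H_0\cup\{g\}$, the number of these columns is $\sum_j(k_j(H)-1)$. Ranging over $g$ and $H_0$ gives (9). A nonzero polynomial vanishes only on a null set, which completes (b).

(c) Consider an allocation with $\mathbb E[w_g\mid J=j]=\pi_{jg}$ for all $j$ and $g$. If it comes from a structure, then $\mathbb E[w_g\varphi_{jgt}]=0$ for all placebo triples.

Conversely, suppose that these equalities hold. Define each group's trend by its weighted mean in cohort $j_\infty$ at the dates when it is observed there, and by zero at other dates. By no anticipation in selection, every observed untreated outcome appears in a placebo contrast. Filling in unobserved outcomes as in Lemma 1 therefore gives a structure. In that structure, $\tau_{jgt}=\mathbb E[w_g\varphi_{jgt}]$.

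The target and the finitely many constraints are linear in the allocation. Lemma A.1 now gives the interval and its endpoints. The $a_{jg}$ are the multipliers on the share constraints, and the placebo coefficients are the multipliers on the placebo constraints. ∎

### A.9 Proof of Proposition 2

Let $Q(\theta)=p_j\theta^\top v_{OOO}+\mathbb E_j(\Delta Y-\theta^\top\xi)_+$, so that $p_jU_j=\inf Q$. With $w$ the true $w_{OOO}$, we have $p_jv_{OOO}=\mathbb E_j[w\xi]$, and hence

$$Q(\theta)-\mathbb E_j[w\Delta Y]\ge\mathbb E_j\big[\min\{w,1-w\}\,|\Delta Y-\theta^\top\xi|\big].$$

By Assumption 5, $Q$ is coercive. It is also strictly convex, because for $\theta\ne\tilde\theta$ the variable $\Delta Y$ lies strictly between $\theta^\top\xi$ and $\tilde\theta^\top\xi$ with positive probability. So $Q$ has a unique minimizer $\theta^*$.

The sample criterion $\hat Q$ is convex and converges pointwise in probability to $Q$. It therefore has a minimizer $\hat\theta$ with probability tending to one, and $\hat\theta\to\theta^*$ in probability (Newey and McFadden, 1994, Theorem 2.7). By the definition of the two minimizers,

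$$(\hat Q-Q)(\hat\theta)\le\min\hat Q-\min Q\le(\hat Q-Q)(\theta^*).$$

The functions $(\Delta Y-\theta^\top\xi)_+$ are Lipschitz in $\theta$, with the square-integrable constant $\|\xi\|$. They thus form a Donsker class on bounded sets (van der Vaart, 1998, Example 19.7). The estimation error in the linear term of $\hat Q$ is $\theta^\top$ times an $O_p(N^{-1/2})$ vector. So the two outer expressions differ by $o_p(N^{-1/2})$.

The right-hand expression is asymptotically linear, and therefore so is $\min\hat Q$. The same argument applies to $L_j$. The delta method applied to (8) completes the proof. ∎
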